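# A one-inequality proof of the Deb–Ghosal–Sen stability estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Deb, Ghosal and Sen bounds the distance between a Lipschitz Brenier map and the barycentric projection of an optimal coupling of two arbitrary measures. We prove it by integrating one pointwise inequality, which follows from Taylor's formula and the definition of the convex conjugate. The resulting bound holds for every coupling and every trial potential. Optimal transport theory enters only at the last step, to say that the duality gap is zero. We also correct a constant in the printed statement. A second choice of trial potential gives the empirical convergence rates of Deb, Ghosal and Sen under weaker assumptions and without entropy bounds for convex functions.

## 1. The theorem

Let $\mathcal P_2$ be the set of probability measures on $\mathbb R^d$ with finite second moment, and let $\Pi(\alpha,\beta)$ be the set of couplings of $\alpha$ and $\beta$. A coupling is *optimal* if it minimizes $\int|x-y|^2\,d\gamma$, and the minimum is $W_2^2(\alpha,\beta)$. The *barycentric projection* $T^\gamma(x)$ is the conditional mean of $y$ given $x$ under $\gamma$. For $f:\mathbb R^d\to(-\infty,\infty]$, put
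$$f^*(y)=\sup_x\{\langle x,y\rangle-f(x)\}.$$

We quote one classical result [V, Theorems 1.3 and 2.9]. It is equation (1.4) of [DGS], where it introduces the objects in the theorem.

**Kantorovich duality.** For $\alpha,\beta\in\mathcal P_2$,
$$
\max_{\gamma\in\Pi(\alpha,\beta)}\int\langle x,y\rangle\,d\gamma
=\min_{f\in L^1(\alpha)\text{ convex}}\Big\{\int f\,d\alpha+\int f^*\,d\beta\Big\}.\tag{1}
$$

The maximizers are the optimal couplings. We call a minimizer a *potential* for $(\alpha,\beta)$. It can be chosen lower semicontinuous.

**Setting.** The function $\varphi:\mathbb R^d\to\mathbb R$ is convex, and $T=\nabla\varphi$ is $L$-Lipschitz on $\mathbb R^d$, with $L>0$. The measures $\tilde\mu,\tilde\nu\in\mathcal P_2$ are arbitrary, and $\bar\nu=T_\#\tilde\mu$. In [DGS], $T$ is the Brenier map between two absolutely continuous measures $\mu$ and $\nu$, which play no further role in the statement.

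**Theorem 1** ([DGS, Theorem 2.1], with the constant corrected). *Let $\Psi$ and $\bar\Psi$ be potentials for $(\tilde\mu,\tilde\nu)$ and $(\tilde\mu,\bar\nu)$. Every optimal $\gamma\in\Pi(\tilde\mu,\tilde\nu)$ satisfies*
$$
\int|T^\gamma-T|^2\,d\tilde\mu\le
2L\max\Big\{\Big|\int\Psi^*\,d(\tilde\nu-\bar\nu)\Big|,\ \Big|\int\bar\Psi^*\,d(\tilde\nu-\bar\nu)\Big|\Big\}
+2L\int\varphi^*\,d(\tilde\nu-\bar\nu).\tag{2}
$$

The July 2021 version of [DGS] prints $L$ in front of the maximum. That version is false, as is the version with any coefficient below $2L$ (Section 4). Their own proof, through equations (A.8) and (A.12), gives $2L$. The correction does not affect their rates.

## 2. Earlier proofs and what is new

The earlier arguments draw on three auxiliary facts:

- **(A)** The conjugate of a convex function with $L$-Lipschitz gradient is $1/L$-strongly convex.
- **(B)** The subdifferentials of a convex function and its conjugate are inverse to each other.
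- **(C)** Optimal couplings are those carried by subdifferentials of convex functions (Knott–Smith, Brenier).

The proof in [DGS] starts from an argument of Ambrosio reported by Gigli [G], and is close to [GS, Lemma 5.1]. It applies Jensen's inequality to $\varphi^*$, then (A) and (B), which are its Lemmas B.1 and B.2. It next uses (C) to rewrite a cross term as a difference of two transport costs. Finally, it dualizes both costs and compares the two dual problems.

Balakrishnan and Manole [BM, Lemma 1 and Section 3] prove related bounds through a Bregman identity, again using (A) and (B).

The simplest earlier argument I know is due to Mérigot, Delalande and Chazal [MDC, Lemma 2.4]. They prove inequality (6) below when the source has a density and the measures live on compact convex sets. They write the perturbed optimal map as a gradient, invert both gradients, and add a subgradient inequality to a strong convexity inequality. Their argument can be extended to couplings using the general form of (C).

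| | [DGS] | [MDC] | This paper |
|---|---|---|---|
| Strong convexity of $\varphi^*$ (A) | used | used | not used |
| Inversion of subgradients (B) | used | used twice | not used |
| Structure of optimal couplings (C) | used | used | not used |
| Duality (1) | twice | through Brenier's theorem | once |
| Couplings covered | optimal ones | optimal maps | all |

The contributions of this paper are as follows.

1. **A simpler proof.** The proof of Theorem 1 is inequality (5), integrated. That inequality holds at every pair $(x,y)$ and for every trial function $f$. We therefore need no information about the support of the coupling, and we never take a gradient or subgradient of a conjugate. The gain over [MDC], whose argument is already short, is that (A), (B) and (C) are no longer needed.
2. **A stronger statement.** Theorem 2 covers non-optimal couplings and non-convex trial potentials. It controls the whole coupling, and needs neither the second potential nor the absolute values in (2).
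3. **The sharp constant** in Theorem 1.
4. **An elementary proof of the principal application**, [DGS, Theorem 2.2 and Corollary 2.3], in a stronger form.

The test point in (5) is the classical gradient step of length $1/L$, which also underlies the usual proof of (A). The special case $f=\varphi$ of (5) is a standard bound on the Fenchel–Young remainder; see, for example, the proof of [NNN, Lemma 3.5].

## 3. The proof

Let $\gamma\in\Pi(\tilde\mu,\tilde\nu)$, and let $f:\mathbb R^d\to(-\infty,\infty]$ be any function with $f\in L^1(\tilde\mu)$ and $f^*\in L^1(\tilde\nu)$. Define
$$
\operatorname{gap}(\gamma,f)=\int f\,d\tilde\mu+\int f^*\,d\tilde\nu-\int\langle x,y\rangle\,d\gamma .
$$

**Theorem 2.** *For all such $\gamma$ and $f$,*
$$
\frac1{2L}\int|y-Tx|^2\,d\gamma\le\int\varphi^*\,d(\tilde\nu-\bar\nu)+\int f^*\,d(\bar\nu-\tilde\nu)+\operatorname{gap}(\gamma,f).\tag{3}
$$
*Each term on the right is well defined in $(-\infty,\infty]$.*

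*Proof.* By convexity and the Lipschitz bound, for all $x$ and $v$,
$$
0\le\varphi(x+v)-\varphi(x)-\langle v,Tx\rangle=\int_0^1\langle v,T(x+tv)-Tx\rangle\,dt\le\tfrac L2|v|^2.\tag{4}
$$
The left inequality says that $\varphi^*(Tx)=\langle x,Tx\rangle-\varphi(x)$.

Given $x$ and $y$, put $v=(y-Tx)/L$. Test the supremum $\varphi^*(y)$ at $x+v$ and the supremum $f^*(Tx)$ at $x$, then use the right inequality in (4):
$$
\begin{aligned}
\varphi^*(y)+f^*(Tx)&\ge\langle x+v,y\rangle-\varphi(x+v)+\langle x,Tx\rangle-f(x)\\
&\ge\varphi^*(Tx)+\langle x,y\rangle-f(x)+\tfrac1{2L}|y-Tx|^2 .
\end{aligned}\tag{5}
$$
Integrate against $\gamma$. The laws of $y$ and $Tx$ are $\tilde\nu$ and $\bar\nu$, and $\langle x,y\rangle-f(x)$ integrates to $\int f^*\,d\tilde\nu-\operatorname{gap}(\gamma,f)$. This gives (3).

No expression $\infty-\infty$ arises. In the last line of (5), $f$ is integrable and the other terms grow at most quadratically. The two terms on the left have the integrable lower bounds $-\varphi(0)$ and $\langle x,Tx\rangle-f(x)$. ∎

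*Proof of Theorem 1.* Take $f=\Psi$. By (1), $\Psi^*\in L^1(\tilde\nu)$ and the gap is zero. Since $T^\gamma(x)-Tx$ is the conditional mean of $y-Tx$ given $x$,
$$
\int|T^\gamma-T|^2\,d\tilde\mu\le\int|y-Tx|^2\,d\gamma\le2L\int\varphi^*\,d(\tilde\nu-\bar\nu)+2L\int\Psi^*\,d(\bar\nu-\tilde\nu).\tag{6}
$$
The last integral is at most the maximum in (2). ∎

The main theorem is now proved, and its proof uses nothing from the remaining sections.

## 4. The constant is sharp

Let $e$ be a unit vector and $\varphi(x)=|x|^2/2$. Then $T$ is the identity, $L=1$, $\varphi^*=\varphi$ and $\bar\nu=\tilde\mu$. This is the case $\mu=\nu$ of [DGS].

**The coefficient of the maximum cannot be lowered.** For $t>0$, take
$$\tilde\mu=N(te,I),\qquad \tilde\nu=N((t-1)e,I).$$
The optimal map is $x\mapsto x-e$, so the left side of (2) is $1$. The potentials are unique up to additive constants, with
$$\Psi^*(y)=\tfrac12|y|^2+\langle e,y\rangle,\qquad \bar\Psi^*=\varphi^*.$$
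Hence
$$
\int\varphi^*\,d(\tilde\nu-\bar\nu)=\tfrac12-t,\qquad\int\Psi^*\,d(\tilde\nu-\bar\nu)=-\tfrac12-t .
$$
With coefficient $cL$ in front of the maximum, the right side of (2) would be $c(t+\frac12)+1-2t$. For the printed value $c=1$ and for $t=2$, this equals $-\frac12$. For every $c<2$, it tends to $-\infty$ as $t\to\infty$.

**Equality occurs.** Take $\tilde\mu=\delta_0$, $\tilde\nu=\delta_e$ and $\Psi(x)=\bar\Psi(x)=|x|$. The conjugate of $|x|$ vanishes on the closed unit ball, so these are potentials. All sides of (2) and (6) equal $1$.

## 5. Empirical rates

Let $\mu_m$ and $\nu_n$ be the empirical measures of i.i.d. samples of sizes $m$ and $n$ from $\mu$ and $\nu$. Put
$$
r(n)=\begin{cases}n^{-1/2},&d\le3,\\ n^{-1/2}\log(1+n),&d=4,\\ n^{-2/d},&d\ge5.\end{cases}
$$
Below, $C$ denotes constants independent of $m$ and $n$.

**Theorem 3.** *Suppose that $\mu$ and $\nu$ have a finite moment of some order $q>4$.*

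*(a) If $\nu=T_\#\mu$ with $T$ as in Section 1, then*
$$
\mathbb E\sup_\gamma\int|T^\gamma-T|^2\,d\mu_m\le\mathbb E\sup_\gamma\int|y-Tx|^2\,d\gamma\le C\,(r(m)+r(n)),
$$
*where $\gamma$ ranges over the optimal couplings of $\mu_m$ and $\nu_n$.*

*(b) With no assumption on the transport map,*
$$
\mathbb E\,\big|W_2^2(\mu_m,\nu_n)-W_2^2(\mu,\nu)\big|\le C\,(r(m)+r(n)).
$$

*Both parts remain true with $(\mu_m,r(m))$ replaced by $(\mu,0)$, or with $(\nu_n,r(n))$ replaced by $(\nu,0)$.*

Theorem 2.2 of [DGS] assumes that $\nu$ has compact support and that $\mu$ has a stretched exponential moment. It gives these rates in probability, with extra logarithmic factors. Their Corollary 2.3 removes those factors when both supports are compact. Both proofs control the random function $\Psi^*$ in (2) by chaining and entropy bounds for convex functions. Taking $f=\varphi$ in Theorem 2 avoids this random function.

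Related results are known. Part (b) is due to [CRLVP] for compact supports, and [SH] treats moment assumptions. For bi-Lipschitz maps, see [MBNW] and [BM]. For strictly convex $\varphi$, part (a) can also be deduced from [BM, Corollary 2] by pulling the target sample back through $T$.

The proof uses Minty's coordinate $x+y$ [M]. Matching two samples of an optimal coupling in this coordinate is the device used by Kato and Wang [KW] to bound transport costs. We also need the following case of [FG, Theorem 1]. For completeness we include its dyadic proof, in the style of [DSS].

**Lemma 4.** *If $\rho$ has a finite moment of order $q>4$, then its empirical measure $\rho_n$ satisfies $\mathbb E\,W_2^2(\rho_n,\rho)\le C\,r(n)$.*

*Proof.* Let $B_k=[-2^k,2^k)^d$, $A_0=B_0$, and $A_k=B_k\setminus B_{k-1}$ for $k\ge1$. Cut $B_k$ into $2^{dj}$ congruent half-open cubes, and call their intersections with $A_k$ the $(k,j)$-cells. Each has squared diameter at most $C4^{k-j}$.

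Put $\Delta_{k,j}=\sum_Q|\rho_n(Q)-\rho(Q)|$, summed over these cells. Since $\operatorname{Var}\rho_n(Q)\le\rho(Q)/n$, the Cauchy–Schwarz inequality gives
$$\mathbb E\,\Delta_{k,j}\le2^{dj/2}\sqrt{\rho(A_k)/n}.$$

Build a coupling in stages $j=J,J-1,\dots,0$. At stage $j$, inside each $(k,j)$-cell $Q$, pair as much as possible of the still unpaired masses of $\rho_n$ and $\rho$. The total mass left unpaired in $Q$ is then $|\rho_n(Q)-\rho(Q)|$. So in $A_k$, stage $J$ pairs mass at most $\rho(A_k)$, and stage $j<J$ pairs mass at most $\Delta_{k,j+1}$.

Pair the final remainder arbitrarily. Since $|z-z'|^2\le2|z|^2+2|z'|^2$, this costs at most $C\sum_k4^k\Delta_{k,0}$. Altogether,
$$
W_2^2(\rho_n,\rho)\le C\sum_{k\ge0}4^k\Big(4^{-J}\rho(A_k)+\sum_{j=0}^J4^{-j}\Delta_{k,j}\Big).
$$
Markov's inequality gives $\rho(A_k)\le C2^{-qk}$, so $\sum_k4^k\sqrt{\rho(A_k)}<\infty$. Therefore
$$
\mathbb E\,W_2^2(\rho_n,\rho)\le C\Big(4^{-J}+n^{-1/2}\sum_{j=0}^J2^{(d/2-2)j}\Big),
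$$
with $C$ independent of $J$. Take $J=\lfloor d^{-1}\log_2n\rfloor$. ∎

*Proof of Theorem 3.* In case (a), let $\varphi$ be the given function and $\pi=(\mathrm{id},T)_\#\mu$. In case (b), let $\varphi$ be a lower semicontinuous potential and $\pi$ an optimal coupling for $(\mu,\nu)$. By (4) and (1) respectively, the function
$$D(x,y)=\varphi(x)+\varphi^*(y)-\langle x,y\rangle\ge0$$
vanishes $\pi$-almost everywhere.

Both $\varphi(x)$ and $\varphi^*(y)$ have affine lower bounds, and under $\pi$ their sum is $\langle x,y\rangle\in L^2(\pi)$. Hence
$$u=|\cdot|^2-2\varphi\in L^2(\mu),\qquad w=|\cdot|^2-2\varphi^*\in L^2(\nu).$$
Wherever these functions are finite,
$$|x-y|^2=u(x)+w(y)+2D(x,y).\tag{7}$$
Thus, almost surely, the optimal couplings of $\mu_m$ and $\nu_n$ are exactly those attaining
$$G=\min_{\gamma\in\Pi(\mu_m,\nu_n)}\int D\,d\gamma.$$

*Bounding $G$.* If $D(x,y)=D(x',y')=0$, then
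$$
D(x,y')\le D(x,y')+D(x',y)=\langle x-x',y-y'\rangle\le\tfrac14\,|(x+y)-(x'+y')|^2.\tag{8}
$$
Complete each point of each sample to a pair with law $\pi$, drawing the missing coordinates independently from their conditional laws. Let $\pi_m$ and $\pi_n'$ be the resulting empirical measures. Both are carried by $\{D=0\}$. The first marginal of $\pi_m$ is $\mu_m$, and the second marginal of $\pi'_n$ is $\nu_n$.

Let $\rho,\rho_m,\rho'_n$ be the images of $\pi,\pi_m,\pi'_n$ under $(x,y)\mapsto x+y$. Then $\rho$ has a finite moment of order $q$, and $\rho_m,\rho'_n$ are empirical measures of $\rho$.

With the samples fixed, draw $(Z,Z')$ from an optimal coupling of $\rho_m$ and $\rho_n'$. Draw $(X,Y)$ from $\pi_m$ conditioned on $X+Y=Z$, and $(X',Y')$ from $\pi'_n$ conditioned on $X'+Y'=Z'$. The law of $(X,Y')$ couples $\mu_m$ and $\nu_n$. By (8) and the triangle inequality,
$$
G\le\tfrac14W_2^2(\rho_m,\rho_n')\le\tfrac12W_2^2(\rho_m,\rho)+\tfrac12W_2^2(\rho'_n,\rho).
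$$
Lemma 4 now gives $\mathbb E\,G\le C(r(m)+r(n))$.

*Part (a).* Apply Theorem 2 to $\mu_m,\nu_n$ with $f=\varphi$. The two integrals on the right of (3) are finite and cancel. For every optimal $\gamma$ the gap equals $G$, so $\int|y-Tx|^2\,d\gamma\le2LG$. The first inequality in (a) follows as in (6).

*Part (b).* By (7),
$$
W_2^2(\mu_m,\nu_n)-W_2^2(\mu,\nu)=\int u\,d(\mu_m-\mu)+\int w\,d(\nu_n-\nu)+2G .
$$
The two integrals are centered sample means of square-integrable variables. Their expected absolute values are at most $Cm^{-1/2}$ and $Cn^{-1/2}$.

For the last sentence of the theorem, run the same argument with $\pi$ in place of $\pi_m$ or $\pi'_n$. ∎
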